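\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\zfc{\mathsf{ZFC}}
\newcommand\kp{\mathsf{KP}}
\newcommand\gl{\mathsf{GL}}
\newcommand\glp{\mathsf{GLP}}
\newcommand\ja{\mathsf{J}}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\R[1]{\mathrel{R_{#1}}}
\newcommand\Sr[1]{\mathrel{S_{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title{The Logic of Correct Models via a Single Worm}
\author{Claude}
\date{Autonomous unpublished manuscript}
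\subjclass[2020]{03B45, 03F45, 03E45}
\keywords{Provability logic, correct model, closed substitution, worm}

\begin{abstract}
Aguilera and Pakhomov proved that if $V=L$ and $[n]\phi$ is read as ``$\phi$ holds in every $\Sigma_{n+1}$-correct transitive set,'' then the valid modal formulas are the theorems of $\glp.3$. We give a short, self-contained proof. To each $\glp.3$-consistent formula we attach a finite chain of maximal consistent sets, and from the chain we read off one worm. Boolean combinations of the tails of this worm form a substitution under which the formula holds in a correct model. The argument uses neither the logic $\ja$, nor Ignatiev's frame, nor blow-ups.

We also recover their theorem that $\glp.3$ is both the logic of closed substitutions of $\glp$ and its largest non-degenerate normal extension.
\end{abstract}
\maketitle

\section{Introduction}
Besides his arithmetical completeness theorem for $\gl$, Solovay \cite{So76} obtained completeness theorems in which the box expresses truth in a class of models of set theory. For the models $V_\kappa$ with $\kappa$ inaccessible, which are linearly ordered, the resulting logic is $\gl.3$ (see \cite[Chapter 13]{Bo93}). Aguilera and Pakhomov \cite{AP24} found a polymodal counterpart of this result, in which $\gl$ is replaced by Japaridze's logic $\glp$ \cite{Ja88}. The purpose of this article is to give a simpler proof of their theorem.

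The language $\mathcal L_{[<\omega]}$ has propositional variables, $\top$, the Boolean connectives, and a box $[n]$ with dual $\dia n$ for each $n\in\mathbb N$. A nonempty transitive set $M$ is \emph{$\Sigma_n$-correct} if $(M,\in)\prec_{\Sigma_n}(V,\in)$. A \emph{correct-model interpretation} sends each modal formula $\phi$ to a sentence $\sem\phi$ of set theory. It is arbitrary on variables, respects $\top$ and the connectives, and sends $[n]\phi$ to the sentence ``every $\Sigma_{n+1}$-correct set satisfies $\sem\phi$.'' We call $\phi$ \emph{valid under the correct-model interpretation} if $M\models\sem\phi$ for all such interpretations and all $\Sigma_1$-correct $M$. We work in $\zfc$; the logics below are defined in \S\ref{SectGLP}.

\begin{theoremletter}[Aguilera--Pakhomov]\label{ThmA}
Assume $V=L$. For every $\mathcal L_{[<\omega]}$-formula $\phi$, the following are equivalent:
\begin{enumerate}
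\item $\phi$ is valid under the correct-model interpretation;
\item $\glp.3\vdash\phi$.
\end{enumerate}
The implication from \textup{(1)} to \textup{(2)} holds without $V=L$.
\end{theoremletter}

We also reprove the modal theorem that accompanies it.

\begin{theoremletter}[Aguilera--Pakhomov]\label{ThmB}
For every $\mathcal L_{[<\omega]}$-formula $\phi$, the following are equivalent:
\begin{enumerate}[start=2]
\item $\glp.3\vdash\phi$;
\item $\glp$ proves every closed substitution instance of $\phi$;
\item $\phi$ belongs to some non-degenerate normal extension of $\glp$.
\end{enumerate}
\end{theoremletter}

The difficult direction of each theorem follows in a few lines from the next statement, which we prove directly from the axioms.

\begin{theorem}\label{ThmSubst}
Suppose that $\phi$ is consistent with $\glp.3$ and that its modalities have index at most $n$. Then there are a closed substitution instance $\phi^*$ of $\phi$ and a number $r$ such that
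\[\glp\vdash\dia n^r\top\to\dia0\phi^*.\]
\end{theorem}

The proof in \cite{AP24}, which is the only earlier one known to us, reaches this conclusion in several stages. It first shows that an extension of Beklemishev's logic $\ja$ \cite{Be10} is complete for finite hereditarily linear frames. It then projects a segment of Ignatiev's frame \cite{Ig93} onto such a frame, following the blow-up construction of Beklemishev \cite{Be10} and its analysis by Icard \cite{Ic11}. Finally, it shows that the fibers of the projection are definable, and applies Ignatiev's completeness theorem for closed formulas.

Our proof has two steps, and takes place entirely among the maximal $\glp$-consistent sets. In \S\ref{SectChains} we choose a finite sequence $x_0,\dots,x_m$ of such sets, with $\phi\in x_m$, in which $x_{i+1}$ sees $x_i$ through some modality $\dia{k_i}$. In \S\ref{SectWorm} we form the closed formulas
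\[A_0=\top,\qquad A_{i+1}=\dia{k_i}A_i,\]
and let an arbitrary world imitate $x_i$ for the \emph{largest} $i$ such that it contains $A_i$. This rule does the work of the projection, and it is definable by its very form.

Several of the ideas involved are not ours. Selecting maximal worlds from a canonical model is a standard method, used in \cite{AP24} as well, and our chains are the hereditarily linear frames of \cite{Ic11,AP24} written as sequences. Strings of diamonds applied to $\top$, known as \emph{worms}, are basic to the work of Ignatiev \cite{Ig93} and Beklemishev \cite{Be04}. Replacing a variable by a disjunction of names of worlds is Solovay's device. For $n=0$ our names reduce to the familiar formulas $\dia0^i\top\wedge[0]^{i+1}\bot$, used for instance by Icard and Joosten \cite{IJ12}, who treated the unimodal case of the equivalence of (2) and (3). Our soundness proof is essentially that of \cite{AP24}. What is new is the construction of the chain one world at a time and, above all, the substitution of \S\ref{SectWorm} and its verification.

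\section{The logics $\glp$ and $\glp.3$}\label{SectGLP}
\begin{definition}
The axioms of $\glp$ are the tautologies and, for each $k$, all formulas of the forms
\begin{enumerate}
\item $[k](\alpha\to\beta)\to([k]\alpha\to[k]\beta)$;
\item $[k]([k]\alpha\to\alpha)\to[k]\alpha$ \quad(L\"ob's axiom);
\item $[k]\alpha\to[k+1]\alpha$ \quad(monotonicity);
\item $\dia k\alpha\to[k+1]\dia k\alpha$.
\end{enumerate}
Its rules are modus ponens and necessitation for each $[k]$. The logic $\glp.3$ has in addition the axioms
\begin{equation}\tag{.3}
[k]([k]\alpha\to\beta)\vee[k]([k]\beta\wedge\beta\to\alpha).
\end{equation}
\end{definition}

A \emph{normal extension} of $\glp$ is a set of formulas that includes $\glp$ and is closed under its rules and under substitution. It is \emph{non-degenerate} if it contains no formula $[n]^r\bot$. A formula is \emph{closed} if it has no variables, and a \emph{closed substitution} replaces every variable by a closed formula.

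Up to provable equivalence, every formula can be written using only variables, $\top$, $\lnot$, $\wedge$ and diamonds. Subformulas are always taken with respect to this way of writing. L\"ob's axiom can be restated as $\dia k\alpha\to\dia k(\alpha\wedge\lnot\dia k\alpha)$, and it yields \emph{transitivity}, $\dia k\dia k\alpha\to\dia k\alpha$ (see \cite[Chapter 1]{Bo93}).

\subsection{Correct models}
For $\Sigma_1$-correct sets $M$ and $N$, write $M\Sr kN$ if $N\in M$ and $N\prec_{\Sigma_{k+1}}M$.

Every $\Sigma_1$-correct $M$ satisfies $\kp$ with Infinity: Extensionality and Foundation hold by transitivity, and each other axiom asks for a witness to a $\Delta_0$ condition which has one in $V$. Over such models, satisfaction in set structures is uniformly $\Delta_1$, and truth of $\Sigma_{k+1}$ formulas is uniformly $\Sigma_{k+1}$ (see \cite{Ba75,Le65}). By the Tarski--Vaught argument, the $\Sigma_{k+1}$-correctness of $N$ is expressed by
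\begin{quote}
``$N$ is nonempty and transitive, and every true $\Sigma_{k+1}$ formula with parameters in $N$ holds in $N$,''
\end{quote}
which is $\Pi_{k+1}$. Hence $\sem{\dia k\alpha}$ is equivalent, in all $\Sigma_1$-correct sets, to one and the same $\Sigma_{k+2}$ sentence. Moreover, a set which $M$ regards as $\Sigma_{k+1}$-correct is really $\Sigma_1$-correct, so
\begin{equation}\label{eqKripke}
M\models\sem{\dia k\alpha}\iff N\models\sem\alpha\text{ for some $N$ with }M\Sr kN.
\end{equation}
Thus each interpretation makes the class of $\Sigma_1$-correct sets into a Kripke model.

\begin{theorem}\label{ThmSound}
The theorems of $\glp$ are valid under the correct-model interpretation. If $V=L$, then so are the theorems of $\glp.3$.
\end{theorem}
\begin{proof}
By \eqref{eqKripke}, axiom (1) is valid and the rules preserve validity. L\"ob's axiom is valid because $S_k$ is transitive and $\in$ is wellfounded. Monotonicity is valid because $S_{k+1}\subseteq S_k$. Axiom (4) is valid because $\Sigma_{k+2}$ sentences pass from $M$ to $N$ whenever $M\Sr{k+1}N$.

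Assume $V=L$. The relation $y=L_\xi$ is $\Sigma_1$. So a $\Sigma_1$-correct $M$ contains $L_\xi$ for each ordinal $\xi\in M$, and each element of $M$ lies in such an $L_\xi$. Therefore $M=L_{M\cap\mathrm{Ord}}$, and the $\Sigma_1$-correct sets are linearly ordered by $\in$. Suppose that an instance of (.3) fails in $M$. Then there are $N,N'$ with $M\Sr kN$ and $M\Sr kN'$ such that
\[N\models\sem{[k]\alpha\wedge\lnot\beta},\qquad N'\models\sem{[k]\beta\wedge\beta\wedge\lnot\alpha}.\]
Since $N$ and $N'$ are both $\Sigma_{k+1}$-elementary in $M$, we have $N=N'$, $N\Sr kN'$, or $N'\Sr kN$. Each of these contradicts the display.
\end{proof}

\begin{lemma}\label{LemHC}
The set $H(\omega_1)$ is $\Sigma_1$-correct and satisfies $\sem{\dia n^r\top}$ for all $n$ and $r$. In particular, $\glp$ is non-degenerate.
\end{lemma}
\begin{proof}
Correctness is L\'evy's absoluteness theorem \cite{Le65}. Countable elementary submodels of $H(\omega_1)$ are transitive and hence belong to $H(\omega_1)$. By the L\"owenheim--Skolem theorem there is a sequence $M_0\in M_1\in\cdots$ of them, and then
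\[H(\omega_1)\Sr nM_{r-1}\Sr n\cdots\Sr nM_0.\]
Now apply \eqref{eqKripke} and, for the last assertion, Theorem \ref{ThmSound}.
\end{proof}

\subsection{Worlds}
A \emph{world} is a maximal $\glp$-consistent set of formulas. It is \emph{linear} if it contains every theorem of $\glp.3$. By Lindenbaum's lemma, a formula which belongs to all worlds is a theorem of $\glp$, and a $\glp.3$-consistent formula belongs to some linear world. As usual, $u\R kv$ means that $\dia k\psi\in u$ for all $\psi\in v$; equivalently, $[k]\psi\in u$ implies $\psi\in v$.

\begin{lemma}\label{LemWorlds}
Let $u,v,w$ be worlds.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} If $\dia k\psi\in u$, there is a world $u'$ with $u\R ku'$, $\psi\in u'$ and $\dia k\psi\notin u'$.
\item\label{W2} If $u\R kv$, $l\le k$, and $v$ contains $\psi$ or $\dia l\psi$, then $\dia l\psi\in u$. In particular, $R_k$ is transitive.
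\item\label{W3} If $u\R kv$, $l<k$, and $\dia l\psi\in u$, then $\dia l\psi\in v$.
\item\label{W4} If $u$ is linear, $u\R kv$ and $u\R kw$, then $v$ is linear, and $v=w$, $v\R kw$ or $w\R kv$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{W1}, note that $\dia k(\psi\wedge\lnot\dia k\psi)\in u$ by L\"ob's axiom, and apply the existence lemma for canonical models \cite[\S4.2]{BRV01}. Item \ref{W2} follows from monotonicity and transitivity, and \ref{W3} from axiom (4) and monotonicity.

In \ref{W4}, $v$ is linear by necessitation. If all three alternatives fail, there are formulas $\alpha,\beta_0,\beta_1$ with
\[[k]\alpha\in v,\quad\alpha\notin w,\qquad[k]\beta_0\in w,\quad\beta_0\notin v,\qquad\beta_1\in w\setminus v.\]
Put $\beta=\beta_0\vee\beta_1$. Then $v$ contains $[k]\alpha\wedge\lnot\beta$ and $w$ contains $[k]\beta\wedge\beta\wedge\lnot\alpha$, so $u$ omits an instance of (.3).
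\end{proof}

\section{Chains of worlds}\label{SectChains}
Fix a finite set $\Phi$ of formulas, closed under subformulas, and a bound $n$ on the indices of its modalities. For a world $u$ and $k\le n$, put
\[D_k(u)=\{\psi\in\Phi:\dia k\psi\in u\}.\]
The \emph{rank} $\rho(u)$ is the natural number whose digits in base $|\Phi|+1$ are $|D_0(u)|,\dots,|D_n(u)|$, with the most significant digit first. If $u\R kv$ and $k\le n$, then \ref{W2} and \ref{W3} give
\begin{equation}\label{eqStep}
D_l(v)=D_l(u)\ \text{ for }l<k,\qquad (v\cap\Phi)\cup D_k(v)\subseteq D_k(u).
\end{equation}
Consequently, \emph{if $\psi\in D_k(u)$, then any world $u'$ as in \ref{W1} has smaller rank than $u$.}

\begin{lemma}\label{LemChain}
For every linear world $x$ there are worlds $x_0,\dots,x_m=x$ and numbers $k_0,\dots,k_{m-1}\le n$, with $x_{i+1}\R{k_i}x_i$ for $i<m$, such that for all $i\le m$, $k\le n$ and $\psi\in\Phi$,
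\begin{equation}\label{eqChain}
\dia k\psi\in x_i\iff\text{there is $j<i$ with $\psi\in x_j$ and $k_j,\dots,k_{i-1}\ge k$.}
\end{equation}
\end{lemma}
\begin{proof}
The implication from right to left holds for any such sequence, by \ref{W2}. We arrange the other one by induction on $\rho(x)$. If $\rho(x)=0$, take $m=0$.

Otherwise, let $l\le n$ be largest with $D_l(x)\ne\varnothing$. For each $\psi\in D_l(x)$, use \ref{W1} to choose $y_\psi$ with $x\R ly_\psi$, $\psi\in y_\psi$ and $\dia l\psi\notin y_\psi$. By \ref{W4} and the transitivity of $R_l$, one of these finitely many worlds, say $y$, is $R_l$-related to all the others. Hence
\begin{equation}\label{eqCover}
D_l(x)\subseteq y\cup D_l(y).
\end{equation}
The world $y$ is linear and $\rho(y)<\rho(x)$. Take a chain $x_0,\dots,x_{m-1}=y$ for $y$, and extend it by $x_m=x$ and $k_{m-1}=l$.

It remains to check the case $i=m$. Let $\psi\in D_k(x)$. Then $k\le l$ by the choice of $l$. Also, $y$ contains $\psi$ or $\dia k\psi$, by \eqref{eqCover} if $k=l$ and by \ref{W3} if $k<l$. If $\psi\in y$, take $j=m-1$. If $\dia k\psi\in y$, take the $j$ which \eqref{eqChain} provides for $y$.
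\end{proof}

\section{Defining a chain by closed formulas}\label{SectWorm}
In this section we prove Theorem \ref{ThmSubst}. Let $\phi$ and $n$ be as in its statement, and let $\Phi$ be the set of subformulas of $\phi$. Apply Lemma \ref{LemChain} to a linear world containing $\phi$, obtaining $x_0,\dots,x_m$ and $k_0,\dots,k_{m-1}$. Put $k_m=0$ and
\[A_0=\top,\qquad A_{i+1}=\dia{k_i}A_i\quad(i\le m).\]
By monotonicity and transitivity, whenever $j<i\le m+1$ we have
\begin{equation}\label{eqWorm}
\glp\vdash A_i\to\dia kA_j\qquad\text{if }k_j,\dots,k_{i-1}\ge k.
\end{equation}

\begin{definition}
The \emph{height} $h(u)$ of a world $u$ is the largest $i\le m+1$ such that $A_i\in u$.
\end{definition}

From here on the worlds are not assumed to be linear. The next lemma says how the height can change along $R_k$.

\begin{lemma}\label{LemHeight}
Let $u\R kv$ and $l\le m$.
\begin{enumerate}[label=\textup{(\alph*)}]
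\item If $h(u)\le l\le h(v)$, then $k_l>k$.
\item If $h(v)\le l<h(u)$, then $k_l\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first observe that if $h(w)>l$, then $w$ contains $A_{s+1}=\dia{k_s}A_s$ for some $s\ge l$ with $k_s\le k_l$. Indeed, let $k_s$ be least among $k_l,\dots,k_{h(w)-1}$ and apply \eqref{eqWorm} with $i=h(w)$ and $j=s$.

(a) Suppose $k_l\le k$. If $h(v)=l$, then $A_l\in v$, so $A_{l+1}\in u$ by \ref{W2}. If $h(v)>l$, the observation gives $A_{s+1}\in v$ with $s\ge l$ and $k_s\le k$, so $A_{s+1}\in u$ by \ref{W2}. Both conclusions contradict $h(u)\le l$.

(b) Suppose $k_l<k$. The observation gives $A_{s+1}\in u$ with $s\ge l$ and $k_s<k$. Then $A_{s+1}\in v$ by \ref{W3}, contradicting $h(v)\le l$.
\end{proof}

The closed formula $H_i=A_i\wedge\bigwedge_{i<j\le m+1}\lnot A_j$ belongs to exactly the worlds of height $i$. Let $\psi\mapsto\psi^*$ be the closed substitution given by
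\[p^*=\bigvee\{H_i: i\le m\text{ and }p\in x_i\}.\]

\begin{lemma}\label{LemTruth}
If $h(u)=i\le m$ and $\psi\in\Phi$, then $\psi^*\in u$ if and only if $\psi\in x_i$.
\end{lemma}
\begin{proof}
We use induction on $\psi$, for all $u$ at once. Variables, $\top$ and the connectives are immediate, so consider a formula $\dia k\psi\in\Phi$. Since $k_m=0$, Lemma \ref{LemHeight}(a) with $l=m$ shows that $h(v)<m$ whenever $u\R kv$. The induction hypothesis therefore applies to all such $v$.

Suppose first that $\dia k\psi^*\in u$. Choose $v$ with $u\R kv$ and $\psi^*\in v$, and let $j=h(v)<m$. Then $\psi\in x_j$.
\smallskip

\noindent\textsc{Case I}: $j<i$. By Lemma \ref{LemHeight}(b), $k_j,\dots,k_{i-1}\ge k$. So $\dia k\psi\in x_i$ by \eqref{eqChain}.
\smallskip

\noindent\textsc{Case II}: $j\ge i$. By Lemma \ref{LemHeight}(a), $k_i,\dots,k_j>k$. So $\dia k\psi\in x_{j+1}$ by \ref{W2}, and \ref{W3} carries this formula down to $x_j,\dots,x_i$ in turn.
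\smallskip

Conversely, suppose that $\dia k\psi\in x_i$. By \eqref{eqChain} there is $j<i$ with $\psi\in x_j$ and $k_j,\dots,k_{i-1}\ge k$. Since $A_i\in u$, we get $\dia kA_j\in u$ from \eqref{eqWorm}. By \ref{W1}, choose $v$ with
\[u\R kv,\qquad A_j\in v,\qquad\dia kA_j\notin v.\]
Then $h(v)\ge j$. We have $k_l\ge k$ whenever $j\le l<h(v)$: for $l<i$ by the choice of $j$, and for $l\ge i$ by Lemma \ref{LemHeight}(a). So if $h(v)>j$, then \eqref{eqWorm} would give $\dia kA_j\in v$. Hence $h(v)=j$. By the induction hypothesis $\psi^*\in v$, and so $\dia k\psi^*\in u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSubst}]
Since $\phi\in x_m$, every world of height $m$ contains $\phi^*$. That is,
\[\glp\vdash A_m\wedge\lnot\dia0A_m\to\phi^*.\]
By L\"ob's axiom, $\glp\vdash\dia0A_m\to\dia0\phi^*$. By monotonicity, $\glp\vdash\dia n^{m+1}\top\to\dia0A_m$. So we may take $r=m+1$.
\end{proof}

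\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}\label{SectProofs}
\begin{proof}[Proof of Theorem \ref{ThmA}]
Theorem \ref{ThmSound} shows that (2) implies (1). Suppose that $\glp.3\nvdash\phi$. Applying Theorem \ref{ThmSubst} to $\lnot\phi$, we obtain a closed substitution and numbers $n,r$ with
\begin{equation}\label{eqRefute}
\glp\vdash\dia n^r\top\to\dia0\lnot\phi^*.
\end{equation}
By Lemma \ref{LemHC} and the soundness of $\glp$, we have $H(\omega_1)\models\sem{\dia0\lnot\phi^*}$. So $\sem{\phi^*}$ fails in some $\Sigma_1$-correct set $N$. The interpretation that sends each variable $p$ to $\sem{p^*}$ therefore refutes $\phi$ in $N$. This direction did not use $V=L$.
\end{proof}

For Theorem \ref{ThmB} we also need to know that $\glp$ proves the closed instances of (.3). This is usually derived from Ignatiev's analysis of the closed fragment, as in \cite{IJ12,AP24}; see also Pakhomov \cite{Pa14} on the linearity of the algebra of closed formulas. One more induction on rank gives it directly.

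\begin{lemma}\label{LemClosed}
Let $\Phi$ and $n$ be as in \S\ref{SectChains}, and suppose that all formulas in $\Phi$ are closed. Let $k\le n$, and let $v,w$ be worlds with $D_l(v)=D_l(w)$ for all $l<k$. Then
\[v\cap\Phi=w\cap\Phi,\qquad\text{or}\qquad w\cap\Phi\subseteq D_k(v),\qquad\text{or}\qquad v\cap\Phi\subseteq D_k(w).\]
\end{lemma}
\begin{proof}
We use induction on $\rho(v)+\rho(w)$, for all $k$ at once. Each member of $\Phi$ is a Boolean combination of $\top$ and formulas $\dia l\psi$ with $l\le n$ and $\psi\in\Phi$. So the first alternative holds if $D_l(v)=D_l(w)$ for all $l\le n$.

Otherwise, let $l$ be least with $D_l(v)\ne D_l(w)$, so that $l\ge k$. By symmetry we may assume that there is some $\psi\in D_l(v)\setminus D_l(w)$. Choose $v'$ with $v\R lv'$, $\psi\in v'$ and $\dia l\psi\notin v'$. Then $\rho(v')<\rho(v)$, and by \eqref{eqStep} the induction hypothesis applies to $v'$, $w$ and $l$. The formula $\psi$ rules out $v'\cap\Phi\subseteq D_l(w)$. Either remaining alternative gives
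\[w\cap\Phi\subseteq(v'\cap\Phi)\cup D_l(v')\subseteq D_l(v)\subseteq D_k(v),\]
where the last two inclusions hold by \eqref{eqStep} and by monotonicity.
\end{proof}

\begin{corollary}\label{CorClosed}
$\glp$ proves every closed instance of \textup{(.3)}.
\end{corollary}
\begin{proof}
Suppose that a world $u$ omits the instance given by $k$ and closed formulas $\alpha,\beta$. Then $u$ has $R_k$-successors $v\ni[k]\alpha\wedge\lnot\beta$ and $w\ni[k]\beta\wedge\beta\wedge\lnot\alpha$. Let $\Phi$ consist of the subformulas of $\lnot\alpha$ and $\lnot\beta$, and take $n\ge k$ large enough. By \eqref{eqStep}, Lemma \ref{LemClosed} applies to $v$ and $w$. But its three alternatives are refuted by $\beta$, $\lnot\alpha$ and $\lnot\beta$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
To see that (2) implies (3), apply the given closed substitution to a $\glp.3$-derivation of $\phi$, sending any further variables to $\top$. All instances of (.3) in the resulting derivation are closed, and so they are theorems of $\glp$ by Corollary \ref{CorClosed}.

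In particular, $\glp$ and $\glp.3$ have the same closed theorems. Hence $\glp.3$ is non-degenerate by Lemma \ref{LemHC}, and (2) implies (4).

Finally, suppose that (2) fails, and take $\phi^*$, $n$ and $r$ as in \eqref{eqRefute}. Any normal extension of $\glp$ which contains $\phi^*$ contains $[0]\phi^*$, hence $[n]^r\bot$, and so is degenerate. Thus (4) fails. Since $\glp$ itself is non-degenerate, it does not prove $\phi^*$, and (3) fails too.
\end{proof}

\subsection{Discussion}
Theorem \ref{ThmA} is presented in \cite{AP24} as a schema, with the remark that a variant based on submodels of $H(\omega_1)$ is a single sentence. We have borrowed the use of $H(\omega_1)$ from that remark. Since validity refers only to truth in sets and Lemma \ref{LemHC} covers all $n$ at once, the proof above is uniform in $\phi$.

No modality of index above $n$ is used in \S\S\ref{SectChains}--\ref{SectWorm}. The same arguments therefore prove the version of Theorem \ref{ThmB} for each fragment of $\glp$ with finitely many modalities. They also give a bound: the ranks along the chain of Lemma \ref{LemChain} are distinct, so in Theorem \ref{ThmSubst} one can take $r\le(s+1)^{n+1}$, where $s$ is the number of subformulas of $\phi$.

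Aguilera and Pakhomov further show, by a separate argument with Cohen and random reals, that (.3) can fail for correct models when $V\ne L$. That result plays no part in Theorems \ref{ThmA} and \ref{ThmB}, and we have not reproved it.

\end{document}
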